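\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\FF}{\mathbb{F}}

\title{A Short Proof of Generation by Massey Products\\ in Koszul Spectral Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a 1974 theorem of Gugenheim and May, Aitken's thesis asserts that if a multiplicative spectral sequence has a Koszul $E_1$ page, then the classes on $E_2$ that survive to $E_r$ are generated under matric Massey products by those with $s<r$. We give an elementary proof, in which the Massey products are read off from the equation $D^2=0$ in a perturbed Koszul resolution. It shows that ordinary Massey products and generators with $s=1$ suffice. Like Gugenheim and May, we assume that the internal grading is connected. Aitken's statement omits this hypothesis, and we show that it is false without it. For the spectral sequence of a filtered ring spectrum, we also prove that the defining systems themselves survive.
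\end{abstract}

\tableofcontents

\section{Introduction}
The hard part of a computation with the Adams spectral sequence, such as that of Isaksen, Wang, and Xu \cite{iwx}, is finding the differentials. One way to find the differential on a class is to build the class from classes of lower filtration and apply a Leibniz rule. Moss \cite{moss} proved such a rule for triple Massey products, and May \cite{mmp} proved one for his more general \emph{matric} Massey products. It is therefore useful to know which classes can be built in this way.

Gugenheim and May \cite{gm} settled the question for the $E_2$ page: over a connected graded algebra, $\Ext(R,R)$ is generated by $\Ext^1(R,R)$ under matric Massey products. (A modern account is in \cite[Theorem 10.24]{bmr}.) At the other end of the spectral sequence, Cohen \cite{cohen} had obtained a similar decomposition of the stable stems by Toda brackets.

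Aitken \cite{aitken} studies the stages in between. Write $E_{2,r}$ for the subspace of $E_2$ on which $d_2,\dots,d_{r-1}$ vanish. His main theorem \cite[Theorem 6.1]{aitken} says that when $E_1$ is Koszul, matric Massey products generate $E_2$ from degree $s=1$, and generate $E_{2,r}$ from degrees $0<s<r$. His proof identifies decomposables with the kernel of a suspension map, which it controls by several Tor spectral sequences. For $E_{2,r}$ this takes place in a localization of a model $\infty$-category of filtered objects, with Toda brackets defined by coherent chain complexes.

We prove the following sharper form of the theorem, using only the existence of minimal free resolutions.

\begin{thmn}
Suppose a multiplicative spectral sequence over a field admits an $E_1$ page which is connected and Koszul. Then:
\begin{itemize}
\item Ordinary Massey products generate $E_2$ from its classes with $s=1$.
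\item For every $r\ge 2$, they generate $E_{2,r}$ from its classes with $s=1$.
\end{itemize}
\end{thmn}

Here \emph{connected} means that $E_1^{s,t}=0$ for $t<s$. This holds for the cobar complex of a connected algebra, and hence in the setting of Gugenheim and May and for the Adams spectral sequence of the sphere. It does not appear in the statement of \cite[Theorem 6.1]{aitken}, but it cannot be dropped. Example \ref{notconnected} shows that both parts of that statement fail without it, even when $E_1$ is free.

The idea of the proof is as follows. We perturb the Koszul resolution of the ground field to a resolution $(P,D)$ over the differential algebra $E_1$. The matrix of $D$ is strictly triangular, with elements of degree $s=1$. Any cycle $z$ with $s\ge2$ becomes a boundary $Dy$ in $P$. Written in coordinates, the equations $D^2=0$ and $Dy=z$ say that $z$ represents an element of a Massey product.

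The second bullet is then a formal consequence of the first, because a Massey product with zero entries can contain nonzero classes. Example \ref{zeros} shows that the theorem depends on this feature of the definition even when generators in all degrees $s<r$ are allowed. To compute differentials, however, one wants the defining system to survive along with its entries, and Aitken accordingly forms his brackets in a truncation of a filtered ring. We show that the brackets read off from $P$ already have this property, with no zeros inserted.

\begin{thmn}
Suppose in addition that the spectral sequence comes from a filtered ring spectrum. Then every class in $E_{2,r}^{s,*}$ with $s\ge2$ lies in a Massey product $\langle x_1,\dots,x_n,v\rangle$, where the $x_i$ are permanent cycles with $s=1$ and $v\in E_{2,r}^{s-1,*}$. The defining system for $x_1,\dots,x_n$ is realized by a filtered cell module, and the whole last column of the defining system survives to $E_r$.
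\end{thmn}

Several of our ingredients come from earlier work. Extracting Massey products from the differential of a resolution goes back to \cite[Chapter 5]{gm}. The view of a defining system as a triangular solution of the Maurer--Cartan equation is due to May \cite{mmp} and was developed by Babenko and Taimanov \cite{bt}. Triangular systems also underlie Keller's $A_\infty$ analogue of the Gugenheim--May theorem \cite{keller}, of which Jasso \cite{jasso} gives another proof. Koszul resolutions are due to Priddy \cite{priddy}. Differential algebras having a resolution like $P$ are studied by He and Wu \cite{hewu} and, in terms of the bar construction, by Positselski \cite{pos}. Our construction of $P$ is a direct version of \cite[Theorem 6.11]{aitken}, and our weight plays the part of the inverse filtration used there. What we add is the direct route from the Koszul resolution to the theorem, the improved bound on generators, and the correction to the hypotheses.

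\subsection{Roadmap}
In Section \ref{reviewsec}, we recall the definition of Massey products. In Section \ref{mainsec}, we construct $P$ and give the complete proof of the main theorem.

In Section \ref{filsec}, we realize $P$ over a filtered ring spectrum and prove the second theorem above. The main theorem does not depend on this section. The two examples are in Section \ref{exsec}.

\subsection{Notation and Conventions}
We fix a field $R$ and use Adams grading, so that $d_r$ has bidegree $(r,r-1)$. For $x$ of bidegree $(s,t)$, we call $s$ the \emph{degree}, $t$ the \emph{internal degree}, and $|x|=t-s$ the \emph{stem}. Elements are taken to be homogeneous. A class \emph{survives to $E_r$} if it supports no differential before $d_r$, whether or not it is hit by one.

Throughout, $(A,d)$ is a bigraded differential $R$-algebra concentrated in degrees $s\ge0$, with $A^{0,*}=R$ and with $d$ of bidegree $(1,0)$. In the application it is $(E_1,d_1)$. We use May's sign $\bar x=(-1)^{|x|+1}x$. Thus in a right differential $A$-module $(P,D)$ we have
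\begin{equation}\label{signs}
D(pa)=(Dp)a-\bar p\,da,\qquad \overline{pa}=-\bar p\,\bar a,\qquad D\bar p=-\overline{Dp}.
\end{equation}
We make no finite type assumptions and no convergence assumptions.

\section{Review of matric Massey products}\label{reviewsec}
This brief section fixes the meaning of the terms in the main theorem.

\begin{defn}[May \cite{mmp}]
A \emph{defining system} of length $m\ge2$ is a family of elements $a_{ik}\in A$, for $0\le i<k\le m$ and $(i,k)\ne(0,m)$, such that
\begin{equation}\label{defsys}
da_{ik}=\sum_{i<j<k}\bar a_{ij}a_{jk}.
\end{equation}
Its \emph{entries} are the classes $x_i=[a_{i-1,i}]$, and its \emph{value} is the class of $\sum_{0<j<m}\bar a_{0j}a_{jm}$. The \emph{Massey product} $\langle x_1,\dots,x_m\rangle$ is the set of values of defining systems with these entries. \emph{Matric} Massey products are defined in the same way, with the $a_{ik}$ allowed to be matrices, where the $a_{0k}$ are rows and the $a_{im}$ are columns.
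\end{defn}

Each entry, zero or not, carries a bidegree, and these determine the bidegrees of all the $a_{ik}$. As usual when discussing decomposability, we work in the augmentation ideal: all entries, and hence all the $a_{ik}$, have degree $s\ge1$.

\begin{defn}
A subspace $G\subseteq H(A)$ is \emph{generated under (matric) Massey products} by a subset $S\subseteq G$ if every element of $G$ of positive degree can be reached from $S$ in finitely many steps. A step forms a linear combination of elements already reached, or picks an element of $G$ from a (matric) Massey product of elements already reached.
\end{defn}

An ordinary Massey product is a matric one with $1\times1$ matrices, so generation under ordinary products is the stronger property. We need one formal fact.

\begin{obs}\label{trade}
Any entry $x_k$ can be traded for two zeros, one of bidegree $(1,0)$ and one of the same bidegree as $x_k$:
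\[
\langle x_1,\dots,x_k,\dots,x_m\rangle\subseteq\langle x_1,\dots,x_{k-1},0,0,x_{k+1},\dots,x_m\rangle .
\]
\end{obs}
\begin{proof}
Insert a new index $*$ between $k-1$ and $k$, and set every $a_{i*}$ and $a_{*j}$ equal to zero. The new instances of \eqref{defsys} read $0=0$. The old instances and the value change only by zero terms.
\end{proof}

\section{Generation by Massey Products}\label{mainsec}
In this section we prove the main theorem.

\begin{defn}
We call $A$ \emph{connected} if $A^{s,t}=0$ for $t<s$. We call it \emph{Koszul} if $\Tor_n^A(R,R)$, computed over the underlying algebra, lies in degree $s=n$ for every $n$.
\end{defn}

\begin{thm}\label{main}
Suppose a multiplicative spectral sequence over $R$ admits a connected Koszul $E_1$ page $A$. Then:
\begin{itemize}
\item $E_2$ is generated under ordinary Massey products by $E_2^{1,*}$.
\item For every $r\ge2$, $E_{2,r}$ is generated under ordinary Massey products by $E_{2,r}^{1,*}$. In particular, it is generated under matric Massey products by its elements of degree $0<s<r$.
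\end{itemize}
\end{thm}

The proof has two steps. We first build a resolution, and then write its differential in coordinates.

\subsection{Perturbing the Koszul resolution}
Let $A$ be connected and Koszul. Ignore $d$ for the moment, and take a minimal bigraded free resolution of right $A$-modules
\[
\cdots\xrightarrow{\partial}W_2\otimes A\xrightarrow{\partial}W_1\otimes A\xrightarrow{\partial}W_0\otimes A\to R\to0,\qquad W_0=Re_0 .
\]
Since $W_n\cong\Tor_n^A(R,R)$ lies in degree $n$, minimality shows that $\partial$ embeds $W_n$ in $W_{n-1}\otimes A^{1,*}$ for $n\geq 1$. By induction, $W_n$ lies in internal degrees $t\ge n$.

Let $P=\bigoplus_nW_n\otimes A$, \emph{regraded so that every $W_n$ has degree $s=0$}, with internal degrees unchanged. Then $\partial$ has bidegree $(1,0)$ and homology $Re_0$. We give $W_n\otimes A^{s,*}$ the \emph{weight} $n+s$. The map $\partial$ preserves weight, and only the weights $0,\dots,t$ occur in internal degree $t$.

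Choose a basis of each $W_n$. Together these form an $A$-basis of $P$, in which $e_0$ is the only element of internal degree zero. Let $P_t$ be the submodule generated by the basis elements of internal degree at most $t$. By connectedness,
\begin{equation}\label{lower}
P^{s,t}\subseteq P_{t-1}\qquad\text{for }s\ge1.
\end{equation}

\begin{prop}\label{resolution}
There is a differential $D$ of bidegree $(1,0)$ making $P$ a right differential $A$-module, with $De_0=0$ and $H(P,D)=Re_0$.
\end{prop}

The proof is by successive approximation. We say that an element has weight $\ge m$ if all of its nonzero weight components do.

\begin{lem}\label{approx}
Let $K'$, $K$, $K''$ be vector spaces graded by finitely many weights. Suppose that $\partial$ and $D$ each make $K'\to K\to K''$ a complex, that $\partial$ preserves weight, and that $D-\partial$ strictly raises weight. If $\partial$ is exact at $K$, then every $D$-cycle $c\in K$ of weight $\ge m$ equals $Dx$ for some $x$ of weight $\ge m$.
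\end{lem}
\begin{proof}
The weight $m$ component of $c$ is a $\partial$-cycle, so it equals $\partial x_m$ with $x_m$ of weight $m$. Then $c-Dx_m$ is a $D$-cycle of weight $\ge m+1$. Repeat until the weights run out.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolution}]
We define $D$ on $P_t$ by induction on $t$, in such a way that $D-\partial$ strictly raises weight. On $P_0=e_0A$, put $D(e_0a)=e_0\,da$.

Suppose $D$ is defined on $P_{t-1}$. By \eqref{lower}, it is defined on $P^{1,t}\to P^{2,t}\to P^{3,t}$, so Lemma \ref{approx} applies to this complex. Let $w\in W_n$ be a basis element of internal degree $t$. Then $\partial w\in P^{1,t}$ has weight $n$, so $D\partial w=(D-\partial)\partial w$ is a $D$-cycle of weight $\ge n+1$. It therefore equals $Dx$ for some $x\in P^{1,t}$ of weight $\ge n+1$. Put
\[
Dw=\partial w-x,\qquad D(wa)=(Dw)a-\bar w\,da .
\]
Then $D^2(wa)=(D^2w)a=0$, and $(D-\partial)(wa)=-xa-\bar w\,da$ has higher weight than $wa$. This completes the induction.

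For $t>0$ the complex $(P^{*,t},\partial)$ is exact, so $(P^{*,t},D)$ is exact by Lemma \ref{approx}. Finally, $P^{*,0}=Re_0$.
\end{proof}

\subsection{Reading off the Massey products}
\begin{prop}\label{bracket}
Every nonzero class in $H^{s,*}(A)$ with $s\ge2$ lies in a Massey product $\langle x_1,\dots,x_n,v\rangle$, where $n\ge1$, each $x_i$ has degree $1$, and $v$ has degree $s-1$.
\end{prop}
\begin{proof}
Let $z$ be a representing cycle. By Proposition \ref{resolution}, $e_0z=Dy$ for some $y\in P^{s-1,*}$.

Choose a finite set of basis elements that contains $e_0$ and generates a $D$-stable submodule containing $y$. This is possible because, by \eqref{lower}, the differential of a basis element involves finitely many basis elements, all of smaller internal degree. List the set as $e_0,e_1,\dots,e_n$ in order of nondecreasing internal degree, and write
\[
De_k=\sum_{j<k}\bar e_j\,a_{jk},\qquad y=\sum_j\bar e_j\,v_j,\qquad\text{with } a_{jk}\in A^{1,*},\quad v_j\in A^{s-1,*}.
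\]
For any $c_j\in A$, the rules \eqref{signs} give
\[
D\Big(\sum_j\bar e_jc_j\Big)=\sum_ie_i\Big(\sum_{j>i}\bar a_{ij}c_j-dc_i\Big).
\]
Comparing coefficients in $D(De_k)=0$ and $Dy=e_0z$, we find
\[
da_{ik}=\sum_{i<j<k}\bar a_{ij}a_{jk},\qquad
dv_i=\sum_{j>i}\bar a_{ij}v_j\quad(i\ge1),\qquad
z+dv_0=\sum_{j>0}\bar a_{0j}v_j .
\]
Since $[z]\ne0$, the last equation forces $n\ge1$. Set $a_{i,n+1}=v_i$ for $1\le i\le n$. The first two equations say that the $a_{ik}$ form a defining system of length $n+1$, and the third says that its value is $[z]$. That is,
\begin{equation}\label{thebracket}
[z]\in\big\langle[a_{01}],[a_{12}],\dots,[a_{n-1,n}],[v_n]\big\rangle ,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first bullet follows from Proposition \ref{bracket} by induction on $s$. For the second, apply the proposition to a nonzero class in $E_{2,r}^{s,*}$ with $s\ge2$, and apply Observation \ref{trade} to each entry that does not lie in $E_{2,r}$. The class then lies in a Massey product whose entries all belong to $E_{2,r}$ and have degree $1$ or $s-1$. Induction on $s$ again finishes the proof.
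\end{proof}

\section{The spectral sequence of a filtered ring}\label{filsec}
The axioms of a multiplicative spectral sequence say nothing about how $d_r$ interacts with defining systems. In this section we show that when the spectral sequence comes from a filtered ring, the defining system of \eqref{thebracket} survives as long as its value does. This gives a proof of Theorem \ref{main} for such spectral sequences that does not use Observation \ref{trade}.

We use the following standard facts (see, for example, \cite{hedenlund}). A filtered spectrum $X$ is a tower $\cdots\to F^{s+1}X\to F^sX\to\cdots$, with $E_1^{s,t}(X)=\pi_{t-s}(F^sX/F^{s+1}X)$. An element of this group survives to $E_r$ exactly when it lifts to $F^sX/F^{s+r}X$. The associated graded functor preserves colimits and tensor products, and $d_1$ satisfies the Leibniz rule. We call $X$ \emph{complete} if $\lim_sF^sX=0$. Completion preserves rings and modules and does not change the quotients $F^aX/F^bX$.

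Fix a ring $U$ in filtered spectra, such as a filtered differential graded algebra, for which $A=E_1(U)$ is connected and Koszul. We may assume that $U$ is complete. Let $(P,D)$ be as in Proposition \ref{resolution}.

\begin{thm}\label{filtered}
There is a map of right $U$-modules $U\to Y$ inducing the inclusion $A=e_0A\subseteq P$ on $E_1$ pages, with $d_1=D$. Moreover, for every $r\ge2$:
\begin{enumerate}
\item The connecting homomorphism
\[
\delta:E_2^{s-1,t}(Y/U)\to E_2^{s,t}(U),\qquad \Big[\sum_{j>0}\bar e_jv_j\Big]\mapsto\Big[\sum_{j>0}\bar a_{0j}v_j\Big],
\]
induces isomorphisms on $E_r$ for $s\ge1$, which commute with $d_r$ up to sign. In particular, the value of the defining system of \eqref{thebracket} survives to $E_r$ if and only if its last column $(v_j)$ does.
\item If $[z]\in E_{2,r}$, then \eqref{thebracket} can be chosen so that each $[a_{j-1,j}]$ is a permanent cycle and $[v_n]\in E_{2,r}$.
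\end{enumerate}
\end{thm}

We build $Y$ by attaching cells, in the spirit of Cohen \cite{cohen}. Part (1) is then a form of the geometric boundary theorem \cite{bruner,ma}, and we include its short proof.

\subsection{Cones and lifts}
Let $S$ be the unit filtered spectrum. Let $C\tau$ be the cofiber of the map $\tau$ to $S$ from its shift, given by the structure maps $F^{s+1}S\to F^sS$. The associated graded of $C\tau$ is a sum of two spheres, with generators $1$ in bidegree $(0,0)$ and $\epsilon$ in bidegree $(-1,0)$, and $d_1\epsilon=1$. For a map $f:X\to Z$ of right $U$-modules, let $K(f)$ be the pushout of
\[
C\tau\otimes X\leftarrow X\xrightarrow{f}Z,
\]
as in \cite[Section 3.4]{aitken}. The quotient $K(f)/Z=(C\tau/S)\otimes X$ is a copy of $X$ shifted by bidegree $(-1,0)$.

\begin{lem}\label{cone}
The differential module $E_1(K(f))$ is the mapping cone of $E_1(f)$. That is, it is $E_1(Z)\oplus\epsilon E_1(X)$, with $d_1(\epsilon x)=f(x)-\epsilon\,d_1x$.
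\end{lem}
\begin{proof}
We have $E_1(C\tau\otimes X)=E_1(X)\oplus\epsilon E_1(X)$, and $d_1(\epsilon x)=x-\epsilon\,d_1x$ by the Leibniz rule. Since $E_1(X)$ injects into this module, the Mayer--Vietoris sequence of the pushout is short exact. Hence $E_1(K(f))$ is the pushout of the $E_1$ pages.
\end{proof}

\begin{lem}\label{lift}
Let $X$ be complete, and suppose that $E_2^{m,*}(X)$ vanishes in stem $q-1$ for all $m\ge3$. Then every $d_1$-cycle $x\in E_1^{1,*}(X)$ in stem $q$ lifts to $\pi_qF^1X$.
\end{lem}
\begin{proof}
Write $F^m$ for $F^mX$. Since $d_1x=0$, there is a lift $x_3\in\pi_q(F^1/F^3)$. Given a lift $x_m\in\pi_q(F^1/F^m)$ with $m\ge3$, its boundary in $\pi_{q-1}(F^m/F^{m+1})$ is a $d_1$-cycle, and so equals $d_1c$ for some $c\in\pi_q(F^{m-1}/F^m)$. Then $x_m-c$ lifts to some $x_{m+1}\in\pi_q(F^1/F^{m+1})$, which agrees with $x_m$ in $F^1/F^{m-1}$. We obtain an element of $\lim_m\pi_q(F^1/F^m)$ lifting $x$. By completeness and the Milnor sequence, $\pi_qF^1$ surjects onto this limit.
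\end{proof}

\subsection{Realizing the resolution}
\begin{proof}[Proof of Theorem \ref{filtered}]
We construct complete modules $U=Y_0\to Y_1\to\cdots$ with $E_1(Y_t)=P_t$. Suppose we have $Y_{t-1}$. By connectedness, $P/P_{t-1}$ lies in stems $\ge t$. So in stem $t-2$, the page $E_2(Y_{t-1})$ agrees with $H(P)$, which vanishes in positive degrees. By Lemma \ref{lift}, for each basis element $w$ of internal degree $t$, the cycle $Dw$ lifts to $\pi_{t-1}F^1Y_{t-1}$. In particular, it is a permanent cycle.

These lifts define a map $f$ to $Y_{t-1}$ from a free $U$-module with generators in bidegree $(1,t)$. Let $Y_t$ be the completion of $K(f)$. Then $E_1(Y_t)=P_t$ by Lemma \ref{cone}. The quotient $Y_t/Y_{t-1}$ is a completed sum of copies of $\Sigma^tU$, one for each $w$. Projecting to a summand gives a map
\[
p_w:Y_t\to Y_t/Y_{t-1}\to\Sigma^tU,
\]
which on $E_1$ extracts the coefficient of $w$, up to sign. We let $p_{e_0}$ be the identity of $U$, and let $Y$ be the colimit of the $Y_t$.

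(1) Let $K=K(U\to Y)$, and consider the maps of filtered spectra
\[
Y/U=K/(C\tau\otimes U)\longleftarrow K\longrightarrow K/Y .
\]
On $E_1$, the left map is the projection from the mapping cone of an injection to its cokernel. It is therefore an isomorphism from $E_2$ on. If $Dy=e_0z$, then the cycle $y-\epsilon z$ maps to $y$ on the left and to $-\epsilon z$ on the right. Since $K/Y$ is a shifted copy of $U$, this exhibits $\delta$, up to sign, as the $E_2$ term of a map of spectral sequences.

Because $H(P)=Re_0$, the map $\delta$ is an isomorphism onto the part of $E_2(U)$ with $s\ge1$. The remaining part $E_2^{0,*}=R$ neither receives nor supports differentials, since $A$ vanishes in negative degrees and in negative stems. So $\delta$ induces an isomorphism onto the part with $s\ge1$ on every later page.

(2) Let $y$ be as in the proof of Proposition \ref{bracket}, and fix $T>|y|$. By (1), $y$ survives to $E_r$ in $Y/U$. Since $E_1(Y/Y_T)$ lies in stems $>T$, the map $Y_T/U\to Y/U$ induces an isomorphism on $\pi_{|y|}(F^a/F^b)$ for all $a<b$. Hence $y$ already survives to $E_r$ in $Y_T/U$.

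Choose $e_0,\dots,e_n$ in internal degrees $t_0\le\dots\le t_n\le T$, including at least one element from each internal degree $\le T$ that occurs in the basis of $P$. Then $Y_T=Y_{t_n}$, and $p_{e_n}$ induces a map $Y_T/U\to\Sigma^{t_n}U$ carrying $y$ to $\pm v_n$. So $v_n$ survives to $E_r$. If $t_{j-1}=t_j$, then $a_{j-1,j}=0$ by \eqref{lower}. Otherwise no basis element has internal degree strictly between $t_{j-1}$ and $t_j$, so $De_j$ is a permanent cycle for $Y_{t_{j-1}}$. The map $p_{e_{j-1}}$ carries it to $\pm a_{j-1,j}$, which is therefore a permanent cycle as well.
\end{proof}

\section{Additional examples}\label{exsec}
In this appendix we give the two examples promised in the introduction. The first shows that connectedness cannot be omitted.

\begin{ex}\label{notconnected}
Suppose $d$ is injective on $A^{1,*}$. Then in any matric defining system, every element of degree $1$ in every matrix $a_{ik}$ is zero. Indeed, by induction on $k-i$, the right side of \eqref{defsys} has no nonzero elements of degree $2$, so the degree $1$ elements of $a_{ik}$ are cycles and hence vanish. It follows that a nonzero value has degree at least $4$. So if $H(A)$ is nonzero in degree $2$ or $3$, it is not generated from degree $1$.

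Two familiar algebras, placed in internal degree $t=0$, behave in this way.
\begin{itemize}
\item The exterior algebra on $x,y,z$ of degree $1$, with $dx=yz$, $dy=zx$, and $dz=xy$, is Koszul. Its cohomology has basis $1$ and $xyz$.
\item The normalized cochain algebra of the alternating group on five letters, with coefficients in $\FF_2$, is free on its elements of degree $1$. It has $H^1=0$ because the group is perfect, and $H^2\ne0$ because the binary icosahedral group is a nonsplit central extension.
\end{itemize}
Filtering either algebra by degree gives a multiplicative spectral sequence with $E_1=A$ and $E_2=E_\infty$. It satisfies the stated hypotheses of \cite[Theorem 6.1]{aitken}, but the first conclusion fails, as does the second for $r=2$. The step of \cite{aitken} that needs a further hypothesis is the convergence of the spectral sequence in the proof of Theorem 6.11.
\end{ex}

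The second shows that nonzero values of brackets with zero entries, as in Observation \ref{trade}, are already implicit in the bound $s<r$.

\begin{ex}\label{zeros}
Fix $r\ge3$ and a prime $p\ge r$. Let $U=\FF_p[x,y]\otimes\Lambda(z)$, with $x,y,z$ in stems $2,0,1$ respectively, and with $dx=y^2z$ and $dy=dz=0$. Filter $U$ by word length. Then $E_1=E_2=U$ is connected and Koszul, and $E_{2,r}=\ker d$.

Let $\varphi:E_1\to\FF_p[x]$ be the map of algebras with zero differential that kills $y$ and $z$. The element $x^s$ spans its bidegree, and $dx^s=sx^{s-1}y^2z$. So $\varphi$ kills all of $E_{2,r}$ in degrees $0<s<r$, but it does not kill $x^p\in E_{2,r}$. Any way of generating $x^p$ from those degrees must therefore use, at some step, a defining system whose entries are killed by $\varphi$ and whose value is not. Its image under $\varphi$ is a defining system with all entries zero and a nonzero value.
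\end{ex}

\end{document}
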